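# World Graphs with Many Legs: the Thermodynamic Limit of Feynman Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The world graph formalism turns a class of Feynman diagrams into a gas of vector charges on a graph. The free energy of this gas is determined in the limit of many charges, at finite momenta and at every fixed loop order. Both a fixed underlying graph and the sum over all topologies are treated. The amplitudes grow like $n!\,e^{n\Phi}$, with $\Phi$ given by an explicit variational formula. The result extends to tree amplitudes for producing $n$ on-shell particles at any bounded momenta. The exponent is related to the classical field equation and to a ground state problem.

## 1 Introduction

World line methods are attractive because one integral collects many Feynman diagrams. Building on Schmidt and Schubert [2], Hölzler [1] extended them to graphs with arbitrary vertices; Dai and Siegel [3] gave a related construction. The main theorem of [1] identifies a class of diagrams with the partition function of a classical gas, whose charges are the external momenta.

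That theorem rewrites the sum but does not evaluate it. For $n$ legs, an $n$-fold integral with at least $n!$ sectors remains. Handling it without splitting it up has been called the fundamental problem of worldline integration [4]. The available methods proceed order by order in the momenta.

At large $n$, results are known in special situations. Brown [5] summed the trees at threshold. Libanov, Rubakov, Son and Troitsky [6] conjectured that multiparticle amplitudes have an exponential form at all energies, and derived it at tree level for non-relativistic particles. Saddle point arguments relate the cross sections to singular classical solutions [7]. The asymptotic number of trees, with no momentum dependence, is also known [8], and a large-$n$ limit of colour-ordered amplitudes has been proposed in [9]. To our knowledge, neither the existence nor the value of the growth rate has been established at general momenta.

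In this paper we prove that

$$G_n=n!\,\exp\big(n\Phi(\mu)+o(n)\big)$$

and determine $\Phi$ as a functional of the distribution $\mu$ of the external momenta. No expansion in the momenta is made. In the Euclidean region the result holds at every fixed loop order. On the mass shell it proves the exponential form conjectured in [6] for tree amplitudes, to leading order in the exponent.

We use the method of types and standard properties of relative entropy [10]. The closest probabilistic result is the large deviation theorem of Dembo, Mörters and Sheffield [11] for trees with finitely many labels. Here the labels are continuous and exactly conserved, and the momentum of every leaf is prescribed. The ground state formula of section 5.2 has the form familiar from the polaron [12] and the one-dimensional Coulomb gas [13].

Section 2 fixes the amplitudes, section 3 states the main theorem, and section 4 proves it. Section 5 gives the field-theoretic form of the exponents and works out an example.

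## 2 World-graph amplitudes

### 2.1 Classes of diagrams

Consider a scalar field of mass $m>0$ in $d$ Euclidean dimensions, with propagator $w(q)=1/(q^2+m^2)$. All diagrams in each sum below have the same sign. We drop this sign, along with powers of $2\pi$ and the momentum conserving delta function. The letters A and C refer to the class schemes of [1].

**Class A.** Fix a connected graph $\Gamma$ with $E\ge1$ lines and $L$ loops. Its vertices may carry bounded external momenta; a circle counts as one vertex and one line. Let $n$ cubic insertions with coupling $g>0$ and momenta $k_1,\dots,k_n$ slide over $\Gamma$. Up to a constant, the formula of [1] reads

$$G^A_n=g^n\int d^E\tau\,\frac{e^{-m^2\sum_e\tau_e}}{U(\tau)^{d/2}}\int_{\Gamma(\tau)^n}d^nt\,\exp\sum_{i<j}k_i\cdot k_j\,R(t_i,t_j).$$

Here $U$ is the first Symanzik polynomial, $R$ is the effective resistance, and the sum over pairs includes the fixed insertions. Equivalently, $G_n^A$ is the sum of the momentum space diagrams obtained by arranging the $n$ legs along the lines in all possible ways.

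**Class C.** Take the interaction $g\phi^{r+1}/(r+1)!$ with $r\ge2$. Let $G^C_n$ be the sum, with symmetry factors, of all connected amputated $L$-loop diagrams with legs $k_1,\dots,k_n$ and $k_0=-\sum_j k_j$. This is the union of the classes C with $L$ loops. It requires $n\equiv1-2L \pmod{r-1}$, and limits are taken along such $n$.

In both sums we keep only the ultraviolet convergent diagrams. For $d=1$ nothing is omitted. For $d=2$, and for $d=3$ with $r=2$, power counting shows that $G_n^C$ is the complete $L$-loop amplitude of the normal ordered theory.

### 2.2 Kinematics

The momenta $k_j$ may depend on $n$. We assume

$$|k_j|\le K\quad(1\le j\le n),\qquad \mu_n=\frac1n\sum_{j=1}^n\delta_{k_j}\to\mu\ \text{ weakly}.$$

In class A, momentum conservation makes $\sum_j k_j$ bounded, so $\mu$ has mean zero. In the Euclidean region we exclude lattice-like distributions by assuming

**(H)** finite sums of points of $\operatorname{supp}\mu$ are dense in $\mathbb R^d$.

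For example, (H) holds if the support contains a ball around the origin or, for $d\ge2$, a sphere around the origin.

In the **on-shell case** we take class C with $L=0$, Minkowski momenta on the forward mass shell, and $w(q)=1/(q^2-m^2)$. Then $G^C_n$ is the tree amplitude for one virtual particle to produce $n$ real ones. If $v<1$ bounds their velocities, all sums of legs lie in the closed convex set

$$Q=\{q:\ q^2\ge m^2,\ q^0>0,\ |\vec q\,|\le vq^0\}.$$

Internal momenta lie in $Q\cap\{q^2\ge4m^2\}$.

In both signatures, $w^{-1/2}$ is Lipschitz and comparable to $1+|q|$ on the range of the internal momenta. Hence

$$|\log w(q)-\log w(q')|\le C\log(1+|q-q'|).\tag{1}$$

## 3 Free energy of the system of charges

Write $D(\cdot\|\cdot)$ for relative entropy. The variational problems concern the joint law of the momenta meeting at a typical vertex.

**Definition (class A).** A probability law $\pi$ of a pair $(q,k)$ is *admissible* if $k$ has law $\mu$, and $q$ and $q+k$ have the same law $\nu$. Put

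$$F_A(\pi)=D(\pi\|\nu\otimes\mu)-\int\log w\,d\nu,\qquad \Phi_A(\mu)=\log g-\inf_\pi F_A(\pi).$$

**Definition (class C).** Let $\kappa$ be a probability law of $(q_1,\dots,q_r)$, carried by $Q^r$ in the on-shell case. Let $\sigma$ be the law of $q_1+\dots+q_r$. Call $\kappa$ *admissible* if each of its marginals equals

$$\nu=a\mu+b\sigma,\qquad a=\frac{r-1}r,\quad b=\frac1r .$$

With $\gamma=r^r/(r-1)^{r-1}$, put

$$F_C(\kappa)=D(\kappa\|\nu^{\otimes r})-\int\log w\,d\sigma,\qquad \Phi_C(\mu)=\frac1{r-1}\Big[\log\frac{\gamma g}{r!}-\inf_\kappa F_C(\kappa)\Big].$$

The propagators favour small momenta. The entropy is the price of arranging the legs so that their momenta cancel.

**Theorem 1.** *Under the assumptions of section 2, the following limits exist and are finite.*

*(a) If (H) holds, then for every graph $\Gamma$,*

$$\lim_{n\to\infty}\frac1n\log\frac{G^A_n}{n!}=\Phi_A(\mu).$$

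*(b) If (H) holds, then for every $r\ge2$ and every loop order $L\geq 0$,*

$$\lim_{n\to\infty}\frac1n\log\frac{G^C_n}{n!}=\Phi_C(\mu).$$

*(c) In the on-shell case the formula in (b) holds for every $\mu$, without (H).*

Thus the exponents depend neither on the graph $\Gamma$ nor on the loop order. As a check on the constants, $r=2$ and $\mu=\delta_0$ give $\Phi_C=\log(2g/m^2)$. This is the growth rate of the $(2n-3)!!$ cubic trees at zero momentum.

## 4 Proof of theorem 1

### 4.1 The upper bound

This part does not use (H), and it applies along any subsequence.

**Lemma 2.** *Consider rooted plane trees on a given set of distinguishable leaves. Let each subtree carry a label from a finite set, determined by that subtree. The type of a vertex is the ordered tuple of the labels of its children. The number of trees with $N(y)$ vertices of each type $y$ is at most*

$$\prod_\beta N(\beta)!\Big/\prod_yN(y)!\,,$$

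*where $N(\beta)$ is the total number of children with label $\beta$.*

*Proof.* Prepare $N(y)$ numbered vertices of each type, with empty slots labelled according to $y$. A tree can be built from them in $\prod_y N(y)!$ ways.

Build it from the leaves upwards. At each step take the first unplaced object that is a leaf or a vertex with all slots filled. Its label $\beta$ is already determined, so it must go into a free slot labelled $\beta$. Along every completed construction, the numbers of available choices multiply to $\prod_\beta N(\beta)!$. There are therefore at most that many constructions. ∎

**Removing the loops.** Delete the legs and hanging trees of a diagram with $L\ge1$. What remains is a subdivision of one of finitely many graphs, with $j_e$ propagators on line $e$. Cut one propagator on each of $L$ lines so that a tree remains, and use the cut momenta $\ell$ as loop momenta. Every propagator on $e$ carries momentum $\ell_e+O(n)$, where $\ell_e$ is linear in $\ell$.

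By (1), the diagram converges exactly when $\int\prod_e w(\ell_e)^{j_e}d\ell$ does. Since $w$ is bounded, the set of such vectors $(j_e)$ is upward closed. By Dickson's lemma it has finitely many minimal elements. Each convergent diagram therefore contains boundedly many propagators whose product is at most $n^CJ(\ell)$, for one fixed integrable function $J$.

Apart from the couplings, it follows that

$$G_n\le n^C\sup_\ell\sum_TW^*(T).$$

The sum is over the cut trees. They have boundedly many extra leaves, carrying the momenta $\pm\ell_i$ and any fixed insertions. The weight $W^*(T)$ is the product of $w$ over all but boundedly many internal lines. For each $n$, fix an $\ell$ that nearly attains the supremum.

**Class C.** Root the tree at $k_0$. It has $V=n/(r-1)+O(1)$ vertices and $(r!)^V$ plane versions.

Partition $\mathbb R^d$ into $O(\log n)$ cells: small cubes filling a large cube, and the complement of the large cube. Let the small cubes shrink and the large one exhaust space as $n\to\infty$. Label each subtree by the cell of its total momentum.

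There are only $e^{o(n)}$ tables $N(y)$. Up to this factor, the sum over plane trees is bounded by a single weight $W^*(T_n)$ times the bound of lemma 2 for the table of $T_n$.

Let $\kappa_n$ be the empirical law of the children's momenta at the vertices of $T_n$. Let $\nu_n$ be its average marginal and $\sigma_n$ the law of the sum. Bars denote rounding to cells. By Stirling's formula, the logarithm of the bound of lemma 2 is

$$\log n!+V\big[\log\gamma-D(\bar\kappa_n\|\bar\nu_n^{\otimes r})\big]+o(n).$$

Pass to a subsequence realising the upper limit, which we may suppose is not $-\infty$. Then the mean of $-\log w$ over the lines in $W^*(T_n)$ stays bounded, so $\sigma_n$ is tight. Every child is a leaf or a vertex, so $\nu_n=a\mu_n+b\sigma_n+O(1/n)$ in total variation.

Along a further subsequence, $\kappa_n$ and $\bar\kappa_n$ therefore converge to a law $\kappa$ with average marginal $a\mu+b\sigma$. Both the relative entropy and the integral of $-\log w$ are weakly lower semicontinuous. Symmetrising $\kappa$ makes it admissible and does not increase its entropy term. Restoring the factor $(g/r!)^V$ gives the upper bound $\Phi_C(\mu)$.

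**Class A.** Root the tree at a vertex of $\Gamma$. Each sliding vertex has two children, a line with momentum $q$ and a leg with momentum $k$. Let the label also record whether a subtree is a single sliding leg.

If $\pi_n$ is the empirical law of $(q,k)$, the logarithm of the bound of lemma 2 is

$$\log n!-nD(\bar\pi_n\|\bar\nu_n\otimes\bar\mu_n)+o(n).$$

The empirical laws of $q$ and $q+k$ differ only through the ends of the $E$ lines, hence by $O(1/n)$. The same passage to the limit gives the upper bound $\Phi_A(\mu)$.

### 4.2 Filling random blocks with the given legs

For the lower bounds we assemble diagrams from independent random blocks. A block consists of a shape from a countable set, momenta on its leaves, and some auxiliary momenta. We require the following.

- The shape has finite entropy.
- The expected counting measure of the leaf momenta is $\bar s\mu$, with $0<\bar s<\infty$.
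- The block has a density $p$, with $h=\mathbb E\log p$ finite. The reference measure is counting measure on shapes, $\mu$ for each leaf, and a fixed probability law for each auxiliary momentum.

Partition $\{|k|\le K\}$ into finitely many cells of diameter at most $\rho$ with $\mu$-null boundaries. The *pattern* of a block is its shape together with the cells of its leaves. A *filling* of a sequence of blocks puts distinct external legs on the leaves, each in the correct cell.

**Lemma 3.** *There is $N=n/\bar s-o(n)$ with the following property. From any event for $N$ independent blocks whose probability tends to one, we can select outcomes with distinct pattern sequences that have altogether at least*

$$\frac{n!}{n_0!}\exp\big(-nh/\bar s-o(n)\big)$$

*fillings. Each filling leaves the same number $n_0=o(n)$ of legs unused.*

*Proof.* Let $H_\rho$ be the entropy of the cell probabilities under $\mu$. Coarse graining decreases relative entropy, so a pattern has entropy $H\ge\bar sH_\rho-h$.

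Let cell $\alpha$ contain $n_\alpha$ legs. Take $N=\lfloor(1-\xi_n)n/\bar s\rfloor$ with $\xi_n\to0$ slowly. By the law of large numbers, three things hold with probability tending to one:

- the blocks have at most $n_\alpha$ leaves in each cell $\alpha$;
- they have $n-o(n)$ leaves in all;
- their pattern sequence has probability $e^{-NH+o(n)}$.

Thus the event contains at least $e^{NH-o(n)}$ such sequences. At least a fraction $1/(n+1)$ of them share one value of $n_0$. Each of these has at least $\prod_\alpha n_\alpha!/n_0!$ fillings, and $\prod_\alpha n_\alpha!=n!\,e^{-nH_\rho+o(n)}$. ∎

We also set aside a *reservoir* of $\lfloor\theta n\rfloor$ legs, chosen so that both it and its complement have limiting law $\mu$. Lemma 3 is applied to the complement.

A *word* is a finite sequence of open balls centred at points of $\operatorname{supp}\mu$. Its *sums* are obtained by choosing one vector from each ball. For a finite family of words there is $c>0$ such that, for large $n$, each of their balls contains at least $2c\theta n$ reservoir legs.

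Suppose a construction draws at most $u\le c\theta n$ reservoir legs from prescribed balls. Suppose it then lists the rest of the reservoir and the $n_0$ unused legs in arbitrary order. At each draw, at least a fraction $c$ of the reservoir is eligible. Together with the fillings, the number of choices is therefore at least

$$n!\,c^u\exp\Big(-(1-\theta)\frac{nh}{\bar s}-Cn\theta\log\frac1\theta-o(n)\Big).\tag{2}$$

The term in $\theta\log(1/\theta)$ accounts for the binomial coefficient $\binom n{\lfloor\theta n\rfloor}$.

### 4.3 The lower bound for class C

First let $L=0$. Fix an admissible $\kappa$ with $F_C(\kappa)<\infty$, put $f=d\kappa/d\nu^{\otimes r}$, and let $0<\eta<1$.

**The block.** Start with a vertex whose children have joint law $\kappa$. Independently, declare a child of momentum $q$ to be a leaf, a *stub* or a new vertex, with respective probabilities

$$a\frac{d\mu}{d\nu}(q),\qquad \eta b\frac{d\sigma}{d\nu}(q),\qquad (1-\eta)b\frac{d\sigma}{d\nu}(q).$$

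A new vertex receives children from $\kappa$ conditioned on their sum being $q$. Leaves and stubs have no children. The stub momenta are the auxiliary data.

A vertex with momentum law $\sigma$ produces leaves, stubs and vertices with expected counting measures $(r-1)\mu$, $\eta\sigma$ and $(1-\eta)\sigma$. Summing over generations, the block is almost surely finite, and its expected counting measures are

$$\text{vertices: }\sigma/\eta,\qquad\text{leaves: }(r-1)\mu/\eta,\qquad\text{stubs: }\sigma .$$

In particular $\bar s=(r-1)/\eta$. The shape has finite entropy because its mean size is finite.

Use $\sigma$ as the reference law for stubs. Induction on the shape gives the density

$$p=a^{\#\text{leaves}}(\eta b)^{\#\text{stubs}}\big((1-\eta)b\big)^{\#\text{vertices}-1}\prod_{\text{vertices}}f .$$

Take the expected logarithm and drop the negative terms in $\log\eta$ and $\log(1-\eta)$. This gives

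$$h\le\eta^{-1}\big[D(\kappa\|\nu^{\otimes r})-\log\gamma\big].\tag{3}$$

**Realising the stubs.** For $\sigma$-almost every $q$, the point $q$ is a limit of sums of points of $\operatorname{supp}\mu$ whose number of terms is $\equiv1\pmod{r-1}$.

In the Euclidean case this follows from (H), by considering $k+(r-1)x$ with $x$ an arbitrary finite sum. In the on-shell case, run the construction above with $\eta=0$. The energy falls by at least $m$ in each generation, so the process terminates and exhibits $q$ as such a sum.

Finiteness of $F_C(\kappa)$ gives $\int\log(1+|q|)\,d\sigma<\infty$. For $\delta>0$ we can therefore assign to each $q$ one of finitely many words, of length $\equiv1\pmod{r-1}$, whose sums lie within $\Delta(q)$ of $q$, where

$$\int\log(1+\Delta)\,d\sigma<\delta .$$

Indeed, approximate uniformly on a large bounded set and use one fixed word outside it. These words do not depend on $\eta$.

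Fill the $N$ blocks by lemma 3. Replace each stub by a tree of fixed shape on reservoir legs drawn according to its word. With probability tending to one there are at most $2N$ stubs. They use at most $C(\delta)\eta n$ legs, and their propagators contribute at least $e^{-C(\delta)\eta n}$.

**The weight of the blocks.** At a vertex of a block, the actual momentum differs from the sampled one by at most

$$\rho\cdot\#\{\text{leaves below it}\}+\sum_{\text{stubs below it}}\Delta .$$

Below a vertex with momentum law $\sigma$ there is again a copy of the block. By (1) and the subadditivity of $\log(1+x)$, the expected total error in the sum of $\log w$ over one block is at most $C\eta^{-1}(\rho/\eta+\delta)$.

Set $\rho=\eta^2$ and include the corresponding laws of large numbers in the event of lemma 3. For every filling, the lines above the vertices of the blocks then have total logarithmic weight at least

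$$\frac{(1-\theta)n}{r-1}\Big[\int\log w\,d\sigma-C(\eta+\delta)\Big]-o(n).\tag{4}$$

**Joining the blocks.** Attach the blocks, followed by the list of remaining legs, to the ends of a fixed $r$-ary tree of minimal depth. This tree has $N'\le(\eta+\theta+o(1))n$ ends, and $N'\equiv1\pmod{r-1}$ automatically.

A line above $s$ legs has $w\ge c/s^2$. At depth $j$ there are at most $r^j$ lines, and they lie above disjoint sets of legs. By concavity of the logarithm, the joining lines reduce the logarithmic weight by at most

$$C\sum_{r^j\le N'}r^j\log(1+n/r^j)\le CN'\log(2+n/N').\tag{5}$$

Applied to $n$ single legs, this estimate already gives $G_n^C\ge n!\,e^{-Cn}$. With section 4.1, it shows that $\Phi_C$ is finite.

All the choices counted in (2) can be read off from the resulting plane tree once the block roots and stubs are marked. There are at most $3N$ marks on at most $2n$ lines. Each tree is thus obtained at most $\exp(Cn\eta\log(1/\eta))$ times.

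Combine (2)–(5) and multiply by $(g/r!)^V$. Let $n\to\infty$, then $\eta\to0$, $\delta\to0$ and $\theta\to0$, in this order. We obtain

$$\liminf_n\frac1n\log\frac{G_n^C}{n!}\ge\frac1{r-1}\Big[\log\frac{\gamma g}{r!}-F_C(\kappa)\Big].$$

For $L\ge1$, fix one convergent $L$-loop diagram containing the leg $k_0$. Such a diagram is obtained from any $L$-loop diagram by inserting $d$ further vertices on each line. Replace one of its other legs by the sum of all trees on the remaining legs. The momentum entering there is $O(n)$, so by (1) we lose only a power of $n$. This proves (b) and (c).

### 4.4 The lower bound for class A

The blocks must now be joined along a line. To dispose of the leftover legs we need a counting variant of the Steinitz rearrangement lemma.

**Lemma 4.** *Let $\mu$ have mean zero and satisfy (H). There are a constant $C_0$ and a neighbourhood of $\mu$ with the following property. Fix $\Lambda$ and take $s$ sufficiently large. For any $s$ legs with empirical law in the neighbourhood and total momentum at most $\Lambda$, and any $|q|\le\Lambda$,*

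$$\sum_{\text{orderings}}\ \prod_{j=1}^sw(q+k_1+\dots+k_j)\ge s!\,e^{-C_0s}.$$

*Proof.* By (H), the matrix $\Omega=\int kk^T d\mu$ is invertible. Choose vertices $e_0,\dots,e_d$ of a simplex centred at the origin, with $K|e_i|<1$. The vectors

$$u_i=\Omega e_i=\int k\,(1+k\cdot e_i)\,d\mu$$

also form a simplex around the origin.

Take $M$ small cells, with representatives $c_\alpha$ and containing $s_\alpha$ legs. For a large fixed $B$, put $T=\lfloor s/B\rfloor$. Form $T$ batches of each kind $i=0,\dots,d$, with $s_\alpha$ slots in all for cell $\alpha$. Give each batch of kind $i$ within one of

$$\frac{s_\alpha(1+c_\alpha\cdot e_i)}{(d+1)T}$$

such slots. Choose the neighbourhood and the cells small, and then $B$ large. However the slots are filled, the sum of a batch of kind $i$, divided by $s/((d+1)T)$, is then as close to $u_i$ as we wish.

At current momentum $q$, use the next batch of a kind minimising $q\cdot u_i$. Its sum $y$ satisfies $q\cdot y\le-c|q|$, so

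$$|q+y|^2\le|q|^2-2c|q|+C .$$

After a number of steps depending only on $\Lambda$, the momentum stays in a ball independent of $\Lambda$.

Suppose the required kind is exhausted. Any $d$ of the $u_i$ are linearly independent, so all remaining batch sums lie in a half-space $y\cdot z\ge c>0$. Their total is bounded, so only boundedly many batches remain. Append them in a fixed order.

The resulting ordering has weight at least $e^{-Cs}$. Different fillings give different orderings, since the next batch is always determined by the legs already used. There are $\prod_\alpha s_\alpha!\ge s!\,M^{-s}$ fillings. ∎

Put $d$ fixed legs on every line of $\Gamma$ but one. The diagrams obtained by placing all other legs on that last line converge for large $n$. Restrict the loop momenta to a ball of radius $1/n$. By (1), at the cost of a power of $n$, we are left with the sum over orderings on one line, entered with a fixed bounded momentum. Lemma 4 and section 4.1 now show that $\Phi_A$ is finite.

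**The block.** Fix an admissible $\pi$ with $F_A(\pi)<\infty$, and let $f=d\pi/d(\nu\otimes\mu)$. A block is a stretch of $B$ steps of the stationary Markov chain

$$q_0\sim\nu,\qquad k_j\sim\pi(\,\cdot\mid q_{j-1}),\qquad q_j=q_{j-1}+k_j .$$

With $q_0$ as auxiliary momentum, its density is $\prod_jf(q_{j-1},k_j)$. Thus $\bar s=B$ and $h=B\,D(\pi\|\nu\otimes\mu)$.

**Steering.** Fix $\delta<1/2$ and a radius $\Lambda$. By (H) and compactness, finitely many words suffice to produce any displacement of length at most one to within $\delta$.

Using them repeatedly, reservoir legs steer the momentum from $x$ to within $\delta$ of a target $y$. This takes at most $C(\delta)(1+|x-y|)$ legs, and the momentum stays within $|x-y|+C(\delta)$ of $y$.

Before each block, steer to its $q_0$ if $|q_0|\le\Lambda$, and to $0$ otherwise. Take $\rho=\delta/B$. Inside the block the actual momenta differ from the sampled ones by at most $2\delta+|q_0|\mathbf 1_{|q_0|>\Lambda}$. By (1), the mean error per propagator is at most

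$$\epsilon(\delta,\Lambda)=C\int\log\big(1+2\delta+|q|\mathbf 1_{|q|>\Lambda}\big)\,d\nu .$$

This tends to zero as $\delta\to0$ and $\Lambda\to\infty$, because $\nu$ has a finite logarithmic moment.

Put $X=q_B-q_0$. The number of steering legs after a block, and their cost in logarithmic weight, are both at most

$$C(\delta,\Lambda)(1+|X|)\log(2+|X|).$$

The expectation of this bound is $o(B)$ as $B\to\infty$. Indeed, $|X|\le BK$, and $\log(2+|X|)$ is uniformly integrable in $B$ because $q_0$ and $q_B$ both have law $\nu$.

Include the corresponding laws of large numbers in the event of lemma 3. For large $B$, steering uses an arbitrarily small fraction of the reservoir. The legs left after the last block then have empirical law close to $\mu$, and their total momentum is bounded. Lemma 4 shows that their orderings have average weight at least $e^{-C\theta n}$.

The final ordering determines all the choices counted in (2), because reservoir legs can be told apart from the others. Therefore

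$$\liminf_n\frac1n\log\frac{G_n^A}{g^nn!}\ge-(1-\theta)\big[F_A(\pi)+\epsilon(\delta,\Lambda)\big]-o_{B\to\infty}(1)-C\theta\log\frac1\theta .$$

Let $B\to\infty$, then $\delta\to0$ and $\Lambda\to\infty$, and finally $\theta\to0$. This proves (a). ∎

## 5 Interpretation in terms of classical fields

### 5.1 The sum over all topologies

In momentum space, the classical field equation in a background $\lambda\mu$ is

$$\varphi=\lambda\mu+\frac g{r!}\,w\,\varphi^{*r},\tag{6}$$

where $*$ is convolution. Let $\mathcal L$ be the set of continuous $\lambda>0$ on $\operatorname{supp}\mu$ for which (6) is solved by a finite positive measure. In the on-shell case the solution is to be carried by $Q$.

**Theorem 5.** *In cases (b) and (c) of theorem 1,*

$$\Phi_C(\mu)=-\sup_{\lambda\in\mathcal L}\int\log\lambda\,d\mu .$$

The growth rate is thus fixed by the strongest background, in geometric mean, for which the classical solution exists. This is a rigorous counterpart, for amplitudes at given momenta, of the use of singular solutions in [5, 7]. For $r=3$ at threshold, Brown's solution gives $\Phi_C=\frac12\log(g/48m^2)$.

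*Proof.* Iterating (6) from $\varphi=0$ generates the tree series. For $n\ge2$ its terms have total mass

$$t_n=\frac1{n!}\int w(k_1+\dots+k_n)\,G_n^C\prod_j\lambda(k_j)\,\mu(dk_j),\qquad L=0 .$$

By monotonicity of the iteration, $\lambda\in\mathcal L$ exactly when $\sum_n t_n<\infty$.

Let $\lambda\in\mathcal L$, and draw the $k_j$ independently from $\mu$. Almost surely the integrands of $t_n$, including the factor $1/n!$, are summable, and $\mu_n\to\mu$. Theorem 1 then gives $\Phi_C(\mu)+\int\log\lambda\,d\mu\le0$.

For the converse, consider

$$\Psi(\mu')=\Phi_C(\mu')-D(\mu'\|\mu)$$

on the compact set of probability measures on $\operatorname{supp}\mu$. It is upper semicontinuous, since admissible laws with bounded $F_C$ are tight and their limits are admissible.

It is also concave. Mix two admissible laws by means of a random index. Let $I_\kappa,I_\nu,I_{\mu'},I_\sigma$ be the mutual informations between the index and a sample from the indicated law. The value of $F_C(\kappa)+(r-1)D(\mu'\|\mu)$ at the mixture exceeds the average of its two values by

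$$rI_\nu-I_\kappa-(r-1)I_{\mu'} .$$

This is non-positive. Convexity gives $I_\nu\le aI_{\mu'}+bI_\sigma$, and data processing gives $I_\sigma\le I_\kappa$.

By Fenchel–Moreau duality, for each $\epsilon>0$ there is a continuous function $f$ such that

$$\sup_{\mu'}\Big[\Psi(\mu')+\int f\,d\mu'\Big]\le\Phi_C(\mu)+\int f\,d\mu+\epsilon .$$

Add a constant to $f$ so that the right-hand side equals $-\epsilon$, and put $\lambda=e^f$.

The upper bound of section 4.1 holds for every convergent sequence of empirical laws. It therefore holds uniformly, up to any prescribed error, on a small neighbourhood of each $\mu'$. Take a finite cover by such neighbourhoods and apply the upper bound in Sanov's theorem [10] to each. This gives

$$\limsup_n\frac1n\log t_n\le\sup_{\mu'}\Big[\Psi(\mu')+\int f\,d\mu'\Big]\le-\epsilon .$$

Hence $\lambda\in\mathcal L$, and $\int\log\lambda\,d\mu=-\Phi_C(\mu)-2\epsilon$. ∎

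### 5.2 Charges on a fixed graph

For $u\ge0$ put $S_u(k)=\int u(q)u(q+k)\,dq$. If $u$ is the Fourier transform of a wave function $\psi$, then $S_u$ is the form factor of $|\psi|^2$.

**Theorem 6.** *If $\mu$ is symmetric under $k\to-k$, then*

$$\Phi_A(\mu)=\log g+\sup_{u\ge0}\Big[\int\log S_u\,d\mu-\log\int(q^2+m^2)\,u^2\,dq\Big].\tag{7}$$

*Proof.* Let $\pi$ be admissible with $F_A(\pi)<\infty$. Add a small independent Gaussian vector to $q$. This preserves admissibility and does not increase the entropy. By (1), it changes the energy arbitrarily little.

We may thus suppose that $\nu$ has a bounded positive density. Its logarithm is $\nu$-integrable because $\nu$ has a logarithmic moment. Put $u^2=w\nu$, so that $\int u^2/w=1$, and let $p_k$ be the density of $q$ given $k$. Since $q$ and $q+k$ have the same law,

$$F_A(\pi)=\mathbb E\log\frac{p_k(q)}{u(q)^2}=\mathbb E\log\frac{p_k(q)}{u(q)u(q+k)}\ge-\int\log S_u\,d\mu .$$

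The last step is Jensen's inequality.

Conversely, let $\int u^2/w=1$ and $\int\log S_u\,d\mu>-\infty$. Define

$$\pi(dq,dk)=\frac{u(q)u(q+k)}{S_u(k)}\,dq\,\mu(dk).$$

This law is invariant under $(q,k)\mapsto(q+k,-k)$, so it is admissible. Averaging the integrand of $F_A$ with its image under this map gives

$$F_A(\pi)=-\int\log S_u\,d\mu+\int\log\frac{u^2}{w\nu}\,d\nu\le-\int\log S_u\,d\mu ,$$

again by Jensen's inequality. ∎

### 5.3 Example: Soft external legs

Let $\mu$ be symmetric, with $\Omega=\int kk^Td\mu$ invertible. Let $\mu_\varepsilon$ be the law of $\varepsilon k$. Then

$$\Phi_A(\mu_\varepsilon)=\log\frac g{m^2}-\frac{\varepsilon}{\sqrt2\,m}\operatorname{Tr}\Omega^{1/2}+O(\varepsilon^2).\tag{8}$$

For the lower bound, take $u^2$ in (7) to be the centred Gaussian density with covariance $Z=m\varepsilon\,\Omega^{1/2}/\sqrt8$. Then $S_u(k)=\exp(-k\cdot Z^{-1}k/8)$, and substitution gives the right-hand side of (8).

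For the upper bound, normalise $\int u^2=1$ and put

$$X=\int\big(1-S_u(\varepsilon k)\big)\,d\mu,\qquad Y=\int q^2u^2\,dq .$$

The bracket in (7) is at most $-X-\log(m^2+Y)$. In view of the lower bound, only $X,Y=O(\varepsilon)$ need be considered. A shift of the integration variable gives, for any vector $z$,

$$\int(z\cdot q)\,u(q)\big[u(q-\varepsilon k)-u(q+\varepsilon k)\big]dq=\varepsilon\,(z\cdot k)\,S_u(\varepsilon k).$$

Put $z=\Omega^{-1/2}k$ and integrate over $\mu$. The square bracket has squared $L^2$ norm at most $8(1-S_u(\varepsilon k))$. The Cauchy–Schwarz inequality therefore yields

$$\sqrt{8XY}\ge\varepsilon\big(\operatorname{Tr}\Omega^{1/2}-CX\big).$$

Since $X+Y/m^2\ge2\sqrt{XY}/m$, this proves (8).

For instance, let $d\ge2$ and distribute the legs uniformly over the sphere $|k|=p$. For the one-loop spider diagram, and equally for any multi-loop graph $\Gamma$,

$$\lim_{n\to\infty}\Big(\frac{G_n^A}{n!}\Big)^{1/n}=\frac g{m^2}\Big(1-\sqrt{\frac d2}\,\frac pm+O(p^2)\Big).$$

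At fixed $n$ the amplitude is an even analytic function of $p$. The term linear in $p$ therefore cannot be seen at any finite order of the low-energy expansion.

## 6 Summary and outlook

The gas of vector charges introduced in [1] has a thermodynamic limit, and theorem 1 gives its free energy. The same holds after summing over all graph topologies at a fixed loop order, and for on-shell production at tree level. For the complete amplitude, an admissible vertex law gives a lower bound on the exponent and a classical solution gives an upper bound. By theorem 5 the two kinds of bound meet.

The results are limited to the leading order in the exponent, so power-like prefactors are not determined. Diagrams that need renormalisation beyond normal ordering are not included, nor are loop corrections on the mass shell. For Euclidean distributions violating (H), only the upper bound is proved. A natural next problem is the regime in which the loop order grows in proportion to $n$, which is the setting of the full conjecture of [6].

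## References

[1] H. Hölzler, *World graph formalism for Feynman amplitudes*, arXiv:0704.3392.

[2] M. G. Schmidt and C. Schubert, *Worldline Green functions for multiloop diagrams*, Phys. Lett. B 331 (1994) 69.

[3] P. Dai and W. Siegel, *Worldline Green functions for arbitrary Feynman diagrams*, Nucl. Phys. B 770 (2007) 107.

[4] N. Ahmadiniaz et al., *Summing Feynman diagrams in the worldline formalism*, arXiv:2208.06585; J. P. Edwards, C. M. Mata, U. Müller and C. Schubert, *New techniques for worldline integration*, SIGMA 17 (2021) 065.

[5] L. S. Brown, *Summing tree graphs at threshold*, Phys. Rev. D 46 (1992) R4125.

[6] M. V. Libanov, V. A. Rubakov, D. T. Son and S. V. Troitsky, *Exponentiation of multiparticle amplitudes in scalar theories*, hep-ph/9407381.

[7] D. T. Son, *Semiclassical approach for multiparticle production in scalar theories*, Nucl. Phys. B 477 (1996) 378; F. L. Bezrukov, M. V. Libanov, D. T. Son and S. V. Troitsky, *Singular classical solutions and tree multiparticle cross sections in scalar theories*, hep-ph/9512342.

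[8] P. Draggiotis and R. Kleiss, *Counting tree diagrams: asymptotic results for QCD-like theories*, hep-ph/0110225.

[9] N. Arkani-Hamed, H. Frost, G. Salvatori, P.-G. Plamondon and H. Thomas, *All loop scattering for all multiplicity*, arXiv:2311.09284.

[10] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[11] A. Dembo, P. Mörters and S. Sheffield, *A large-deviation theorem for tree-indexed Markov chains*, math/0306045.

[12] M. D. Donsker and S. R. S. Varadhan, *Asymptotics for the polaron*, Comm. Pure Appl. Math. 36 (1983) 505.

[13] S. F. Edwards and A. Lenard, *Exact statistical mechanics of a one-dimensional system with Coulomb forces II*, J. Math. Phys. 3 (1962) 778.
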